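\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,esint}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Ar}{\mathscr A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\begin{document}

\title[Carleson perturbations and small powers of solutions]{Generalized Carleson perturbations via small powers of solutions}
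\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Feneuil and Poggi on generalized Carleson perturbations in PDE friendly domains: the solutions of the perturbed operator satisfy a local $S<N$ estimate, and the two elliptic measures are $A_\infty$-related. Both facts come from one inequality for convex functions of a solution $u$. The choice $u^2$ gives $S<N$. The choice $-u^\beta$ shows that $u^\beta$ has small energy when $\beta$ is small, and a comparison with a solution of the unperturbed operator then gives $A_\infty$.

The argument needs no dyadic cubes, no good $\eps_0$-covers, no theory of weights, and no criterion deducing $A_\infty$ from Carleson measure estimates.
\end{abstract}

\maketitle

\noindent{\bf Key words.} Carleson perturbations, elliptic measure, $A_\infty$, square function, degenerate operators.

\tableofcontents

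\section{Introduction}

Two elliptic operators whose coefficients are close in the sense of Carleson measures have quantitatively equivalent elliptic measures. This article gives a direct proof of this principle, in the general form due to Feneuil and Poggi \cite{FP}. We first recall how it has been proved so far. The statement is in Section \ref{sec.result}.

\subsection{Earlier proofs of the perturbation theorem}
After work of Dahlberg \cite{Dah} and R.~Fefferman \cite{Fef}, the theorem for additive perturbations of arbitrary Carleson norm was obtained by Fefferman, Kenig and Pipher \cite{FKP}. Hofmann and Martell \cite{HM} gave a second proof, by extrapolation of Carleson measures on sawtooth domains. Extensions to rough and to low-dimensional boundaries followed in \cite{CHM,AHMT,MP}.

The shortest route known to us is that of Cavero, Hofmann, Martell and Toro \cite{CHMT}, as streamlined in \cite{FP}; it is also followed in \cite{Fen}. It has two halves. An integration by parts gives a Carleson measure estimate for bounded solutions. One then converts this estimate into $A_\infty$ by the criterion of Kenig, Kirchheim, Pipher and Toro \cite{KKiPT}, which builds on \cite{KKoPT} and is extended in \cite{CHMT,CDMT} and \cite[Theorem 1.22]{FP}. The second half is a construction over many scales. One takes a dyadic grid on the boundary, surrounds a small set by a long nested sequence of covers, and builds a solution that oscillates once for each cover.

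\begin{question}\label{q}
Can the $A_\infty$ property be read off from the integration by parts, without the second half?
\end{question}

We show that it can, and we shorten the first half as well.

\subsection{Main result}\label{sec.result}
Let $\Omega\subset\R^n$, $n\ge2$, be open, let $dm=w\,dX$, and assume that $(\Omega,m)$ is PDE friendly (Definition \ref{def.pde}). An \emph{elliptic operator} is $L=-\dv(wA\nabla)$, where $A$ is a real measurable matrix, not necessarily symmetric, with $|A|\le C_L$ and $Av\cdot v\ge C_L^{-1}|v|^2$ for $v\in\R^n$.

For $Y\in\Omega$, $x\in\partial\Omega$ and $r>0$, set
\begin{gather*}
\delta(Y)=\dist(Y,\partial\Omega),\qquad B_Y=B(Y,\delta(Y)/4),\qquad f^*(Y)=\sup_{B_Y}|f|,\\
\Delta(x,r)=B(x,r)\cap\partial\Omega,\qquad \gamma^r(x)=\{Y\in\Omega:\ |Y-x|\le2\delta(Y)\le2r\},\\
\Ar^r(f)(x)=\Big(\int_{\gamma^r(x)}|f(Y)|^2\frac{dm(Y)}{m(B_Y)}\Big)^{1/2},\qquad N^r(f)(x)=\sup_{\gamma^r(x)}|f|.
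\end{gather*}
Throughout, $L_i=-\dv(wA_i\nabla)$, $i=0,1$, are elliptic operators with elliptic measures $\omega_i=\{\omega_i^X\}_{X\in\Omega}$. The next three definitions are those of \cite{FP}.

\begin{definition}[Carleson condition]
We write $f\in KCM(\omega_0,M)$ if
\[
\int_{\Delta(x,r)}|\Ar^r(f)|^2\,d\omega_0^X\le M\omega_0^X(\Delta(x,r))\qquad\text{for }x\in\partial\Omega,\ r>0,\ X\in\Omega\setminus B(x,2r).
\]
\end{definition}

\begin{definition}[Generalized Carleson perturbation]
The operator $L_1$ is a \emph{generalized Carleson perturbation} of $L_0$, of norm at most $K$, if $A_1=b(A_0+\cC+\cT)$, where $b\in W^{1,2}_{\rm loc}(\Omega,m)$ is a positive function, $\cT$ is antisymmetric, and
\[
\cC^*\in KCM(\omega_0,K),\qquad \delta\frac{|\nabla b|}{b}+\delta\frac{|\dv(w\cT)|}{w}\in KCM(\omega_0,K).
\]
The divergence is taken column by column, in the sense of distributions.
\end{definition}

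\begin{definition}[$A_\infty$]
We write $\omega_1\in A_\infty(\omega_0)$ if for each $\xi>0$ there is $\zeta>0$ such that, for all $\Delta=\Delta(x,r)$, $X\in\Omega\setminus B(x,2r)$ and Borel $E\subset\Delta$,
\[
\omega_0^X(E)\ge\xi\,\omega_0^X(\Delta)\quad\Longrightarrow\quad\omega_1^X(E)\ge\zeta\,\omega_1^X(\Delta).
\]
\end{definition}

\begin{theorem}[{Feneuil--Poggi \cite[Theorem 1.27]{FP}}]\label{Main}
Let $(\Omega,m)$ be PDE friendly, and let $L_1$ be a generalized Carleson perturbation of $L_0$ of norm at most $K$.
\begin{enumerate}[(i)]
\item If $x\in\partial\Omega$, $0<r<\diam\Omega$, $X$ is a Corkscrew point for $(x,r)$, and $L_1u=0$ in $\Omega$, then
\begin{equation}\label{SN}
\int_{\Delta(x,r)}|\Ar^r(\delta\nabla u)|^2\,d\omega_0^X\le C\int_{\Delta(x,5r)}|N^{2r}(u)|^2\,d\omega_0^X.
\end{equation}
\item If $L_1u=0$ and $|u|\le1$, for instance if $u(X)=\omega_1^X(E)$, then $\delta\nabla u\in KCM(\omega_0,C)$.
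\item $\omega_1\in A_\infty(\omega_0)$.
\end{enumerate}
The constant $C$ and the function $\xi\mapsto\zeta$ depend only on $n$, $C_{L_0}$, $C_{L_1}$, $K$ and the PDE friendly constants.
\end{theorem}

\begin{remark}\label{rm.radius}
The ball on the right of \eqref{SN} is $\Delta(x,25r)$ in \cite[Lemma 5.1]{FP}, and it is printed as $\Delta(x,2r)$ in \cite[Theorem 1.27]{FP}. The latter needs a small correction: with $\Delta(x,2r)$ the inequality fails for the Laplacian on an annulus (Section \ref{S5}). One can either enlarge the ball, as above, or keep $\Delta(x,2r)$ and define $N^{2r}$ with cones of aperture $4$. We prove both versions.
\end{remark}

\subsection{The method and its sources}
Let $G$ be the Green function of $L_0^*$ with a distant pole. If $L_1u=0$ and $0<u\le1$, then $u^\beta$ has three properties for small $\beta>0$. It dominates $u$, it is a supersolution, and its energy $\int|\nabla u^\beta|^2G\,dm$ is $O(\beta)$. If $h$ is an $L_0$-solution lying below $u$ on the boundary, these properties force $(h-u^\beta)_+$ to have small energy. By Poincar\'e's inequality, $u^\beta$ cannot be much smaller than $h$ near a Corkscrew point. When the boundary data approximate $\1_E$, this is the $A_\infty$ property.

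Much of Section \ref{S3} is classical. Integration by parts against the Green function goes back at least to \cite{DJK}, and is used for perturbations in \cite{CHMT,FP}. The rewriting of $b$ and $\cT$ as a drift is taken from \cite{FP}; see also \cite{KP,CHMT}. Testing with powers of a solution is Moser's device \cite{Mos}, and square functions with the weight $|u|^{p-2}$, $p>1$, appear in \cite{DPP}. Our one economy in that section is to treat $|\cC|^2|\nabla G|^2G^{-1}dm$ itself as a Carleson measure. This removes the cone-adapted cut-offs, the auxiliary maximal functions and the weighted Caccioppoli inequality of \cite[Section 5]{FP}.

The step that we believe to be new is the comparison of $h$ with $u^\beta$ in Section \ref{S4}, which answers Question \ref{q}. It was suggested by a consequence of Girsanov's formula: adding a drift of finite energy to a diffusion has a finite cost in relative entropy. No probability is used below. We also use no result of \cite{FP}. In particular, Theorems 1.22 and 1.29 there, which concern general doubling measures, are neither needed nor reproved.

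Section \ref{S2} lists the hypotheses. Parts (i) and (ii) of Theorem \ref{Main} are proved in Section \ref{S3}, and part (iii) in Section \ref{S4}. Section \ref{S5} contains the example announced in Remark \ref{rm.radius}.

\section{Hypotheses and elliptic estimates}\label{S2}

The constants $c$, $C$ and those implicit in $\lesssim$ and $\approx$ depend only on the parameters listed in Theorem \ref{Main}. Any further dependence is shown by a subscript. We write $\Omega(x,r)=B(x,r)\cap\Omega$ and $v_B=\fint_Bv\,dm$. For $Y\in\Omega$, we let $\wh Y$ be a closest point of $\partial\Omega$, and $\Delta_Y=\Delta(\wh Y,\delta(Y))$.

\subsection{The setting}

\begin{definition}[{PDE friendly domains \cite[Section 2.1]{FP}}]\label{def.pde}
We ask the following of $(\Omega,m)$.
\begin{itemize}
\item The measure $m$ is doubling on the sets $B(X,r)\cap\Omega$, $X\in\overline\Omega$. The gradient of smooth functions is closable, so that $W^{1,2}_{\rm loc}(\Omega,m)$ is defined by completion. If $B$ has radius $r$ and $2B\subset\Omega$, then $\fint_B|v-v_B|\,dm\le Cr(\fint_B|\nabla v|^2dm)^{1/2}$.
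\item There is $c_1\in(0,1)$ such that, for $x\in\partial\Omega$ and $0<r<\diam\Omega$, some point $X_{x,r}$ satisfies $B(X_{x,r},c_1r)\subset\Omega(x,r)$. Any $X$ with $c_1r/100\le\delta(X)\le|X-x|\le100r$ is called a \emph{Corkscrew point} for $(x,r)$.
\item If $\delta(Y),\delta(Z)\ge s$ and $|Y-Z|\le\Lambda s$, there is a \emph{Harnack chain} $Y=Y_0,\dots,Y_k=Z$, with $Y_{j+1}\in\frac12B_{Y_j}$ and $k\le C_\Lambda$.
\end{itemize}
Moreover, each elliptic operator $L$ has a unique family of probability measures $\omega^X$ on $\partial\Omega$ such that, for $f\in C_c^\infty(\R^n)$, the function $X\mapsto\int f\,d\omega^X$ solves $Lu=0$ and extends continuously to $\overline\Omega$ with boundary values $f$. This family has the following properties, with constants that depend on $L$ only through $C_L$.
\begin{itemize}
\item \emph{Doubling.} For $X\in\Omega\setminus B(x,4r)$,
\begin{equation}\label{doubling}
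\omega^X(\Delta(x,2r))\lesssim\omega^X(\Delta(x,r)).
\end{equation}
\item \emph{Change of pole.} For Borel $E\subset\Delta(x,r)$ and $X\in\Omega\setminus B(x,2r)$,
\begin{equation}\label{pole}
\omega^X(E)\approx\omega^{X_{x,r}}(E)\,\omega^X(\Delta(x,r)).
\end{equation}
\item \emph{H\"older decay.} There is $\theta>0$ such that, for $X\in\Omega$ and Borel $E\subset\partial\Omega$,
\begin{equation}\label{holder}
\omega^X(E)\lesssim\big(\delta(X)/\dist(X,E)\big)^\theta.
\end{equation}
\item \emph{Green function.}\footnote{This is the estimate of \cite{CFMS}. The list of axioms in \cite{FP} words it for $x$ a boundary point closest to $X$. It is applied there for any $x$ and any $X\notin B(x,1000r)$ (Step 3 of the proof of Lemma 5.1), and we state it in the form in which it is applied.} For $X\in\Omega\setminus B(x,1000r)$, there is a positive solution $G$ of $L^*G=0$ in $\Omega(x,r)$ such that
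\begin{equation}\label{green}
\frac{G(Y)}{\delta(Y)^2}\approx\frac{\omega^X(\Delta_Y)}{m(B_Y)}\qquad\text{for }Y\in\Omega(x,r).
\end{equation}
\end{itemize}
\end{definition}

\subsection{Interior estimates}
We use the following standard facts; see \cite{HKM} and \cite[Section 11]{DFM}. The product, chain and truncation rules hold in $W^{1,2}_{\rm loc}(\Omega,m)$. Solutions are continuous. If $Lu=0$ in $2B\subset\Omega$ and $B$ has radius $r$, then $\int_B|\nabla u|^2dm\lesssim r^{-2}\int_{2B}u^2dm$ (Caccioppoli). If also $u\ge0$, then $\sup_Bu\lesssim\inf_Bu$ (Harnack). By approximation, $X\mapsto\omega^X(E)$ is a solution for each Borel set $E$. A \emph{test function} is a bounded, compactly supported element of $W^{1,2}(\Omega,m)$.

Suppose that $\delta(P),\delta(Q)\ge s$ and $|P-Q|\le\Lambda s$. Applying the Harnack and Poincar\'e inequalities along a Harnack chain gives
\begin{gather}
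\omega^P\le C_\Lambda\,\omega^Q,\label{harnack}\\
|v_{B_P}-v_{B_Q}|^2\le C_\Lambda\int_{\{\delta\ge s/C_\Lambda\}}\delta(Y)^2|\nabla v(Y)|^2\frac{dm(Y)}{m(B_Y)}.\label{poincare}
\end{gather}
By \eqref{holder}, $\omega^{X_{y,cs}}(\Delta(y,s))\ge1/2$ when $c$ is small. So \eqref{harnack} yields
\begin{equation}\label{nondeg}
\omega^P(\Delta(y,s))\ge c_\Lambda\qquad\text{if }\delta(P)\ge s/\Lambda\text{ and }|P-y|\le\Lambda s.
\end{equation}

\section{Proof of Theorem \ref{Main} (i) and (ii)}\label{S3}

Both parts follow from the first estimate in the next lemma. The second estimate is for Section \ref{S4}.

\begin{lemma}[Local energy estimates]\label{lm.energy}
Let $x\in\partial\Omega$, $r>0$ and $X\in\Omega\setminus B(x,10^5r)$. Write $\omega=\omega_0^X$, and let $G$ be given by \eqref{green} for $L_0$ in $\Omega(x,100r)$. If $L_1u=0$ in $\Omega$, then
\begin{equation}\label{energy2}
\int_{\Omega(x,r)}|\nabla u|^2G\,dm\lesssim\int_{\Delta(x,6r)}|N^{2r}(u)|^2\,d\omega.
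\end{equation}
If moreover $0<u\le1$, then for all $0<\beta\le1/2$,
\begin{equation}\label{energybeta}
\int_{\Omega(x,r)}|\nabla (u^\beta)|^2G\,dm\lesssim\beta\,\omega(\Delta(x,r)).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{Main} (i) and (ii) from Lemma \ref{lm.energy}]
Let $x,r,X,u$ be as in (i), and put $\rho=10^{-8}c_1r$, so that $\delta(X)\ge10^6\rho$. Cover $\Delta(x,r)$ by boundedly many balls $\Delta(x_i,\rho)$ centered in it. The cones $\gamma^\rho(y)$, $y\in\Delta(x_i,\rho)$, lie in $\Omega(x_i,3\rho)$, and $Y\in\gamma^\rho(y)$ implies $y\in\Delta(\wh Y,4\delta(Y))$. Let $G_i$ be the function of Lemma \ref{lm.energy} for $(x_i,3\rho,X)$. By Fubini's theorem, \eqref{doubling}, \eqref{green} and \eqref{energy2},
\[
\int_{\Delta(x_i,\rho)}|\Ar^\rho(\delta\nabla u)|^2d\omega_0^X\lesssim\int_{\Omega(x_i,3\rho)}|\nabla u|^2G_i\,dm\lesssim\int_{\Delta(x,2r)}|N^{2r}(u)|^2d\omega_0^X.
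\]

It remains to treat $\gamma^r(y)\setminus\gamma^\rho(y)$ for $y\in\Delta(x,r)$. This set is covered by boundedly many balls $\frac12B_Y$ centered in it. By Caccioppoli's inequality, each of them contributes at most $C\sup_{B_Y}u^2$ to $|\Ar^r(\delta\nabla u)(y)|^2$. For $Z\in B_Y$ and $z\in\Delta(\wh Y,\rho/4)$ we have $|Z-z|\le\frac32\delta(Y)\le2\delta(Z)$, so $B_Y\subset\gamma^{2r}(z)$. The ball $\Delta(\wh Y,\rho/4)$ lies in $\Delta(x,5r)$, and its $\omega_0^X$-measure is at least $c$ by \eqref{nondeg}. Hence
\[
\sup_{B_Y}u^2\lesssim\int_{\Delta(x,5r)}|N^{2r}(u)|^2d\omega_0^X,
\]
and \eqref{SN} follows. For the variant in Remark \ref{rm.radius}, take instead $z\in\Delta(y,\rho/4)\subset\Delta(x,2r)$, for which $|Z-z|\le\frac52\delta(Y)\le4\delta(Z)$.

For (ii), note that $r<\diam\Omega$ whenever $\Omega\setminus B(x,2r)\ne\emptyset$. Apply (i) with the pole $X_{x,r}$, and then \eqref{pole}.
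\end{proof}

We now prove Lemma \ref{lm.energy}, and keep its notation until the end of the section. The pole is far enough for \eqref{doubling} and the Carleson condition to apply to every boundary ball below.

\subsection{Step 1: Carleson measures}
Set $d\mu=\delta^{-2}G\,dm$ and $H=1+\delta|\nabla G|/G$. We claim that, for $y\in\Delta(x,4r)$ and $0<s\le10r$,
\begin{align}
f\in KCM(\omega_0,M)&\ \Longrightarrow\ \int_{\Omega(y,2s)}|f|^2\,d\mu\lesssim M\omega(\Delta(y,s)),\label{carl1}\\
f^*\in KCM(\omega_0,M)&\ \Longrightarrow\ \int_{\Omega(y,s)}|f|^2H^2\,d\mu\lesssim M\omega(\Delta(y,s)).\label{carl2}
\end{align}
If $Y\in\Omega(y,2s)$ and $z\in\Delta_Y$, then $z\in\Delta(y,6s)$ and $Y\in\gamma^{6s}(z)$. By \eqref{green} and Fubini's theorem, the integral in \eqref{carl1} is therefore at most $C\int_{\Delta(y,6s)}|\Ar^{6s}(f)|^2d\omega$. Together with \eqref{doubling}, this proves \eqref{carl1}.

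If $Y\in\Omega(y,s)$ and $Z\in\frac12B_Y$, then $Z\in\Omega(y,2s)$, $Y\in B_Z$ and $m(B_Z)\approx m(\frac12B_Y)$. Fubini's theorem, followed by the Harnack and Caccioppoli inequalities for $G$, gives
\[
\int_{\Omega(y,s)}|f|^2H^2d\mu\lesssim\int_{\Omega(y,2s)}\Big(\fint_{B_Z}|f|^2H^2\frac{G}{\delta^2}\,dm\Big)dm(Z)\lesssim\int_{\Omega(y,2s)}(f^*)^2d\mu.
\]
Thus \eqref{carl2} follows from \eqref{carl1}.

Finally, let $Y\in\Omega(x,2r)$. We have $\cC^*\ge|\cC(Y)|$ on $\frac12B_Y$, and $\mu(\frac12B_Y)\approx\omega(\Delta_Y)$. So \eqref{carl1}, applied to $\cC^*$ with $(y,s)=(\wh Y,\delta(Y))$, shows that
\begin{equation}\label{Cbdd}
|\cC|\lesssim1\qquad\text{in }\Omega(x,2r).
\end{equation}

\subsection{Step 2: The equation in drift form}
We may assume that $\lambda^{-1}\le b\le\lambda$, where $\lambda=C_{L_0}C_{L_1}$. Indeed, fix a unit vector $v$ and put $a_i=A_iv\cdot v$. Then $a_1/b-a_0=\cC v\cdot v$ and $a_0/a_1\in[\lambda^{-1},\lambda]$. So the truncation $b'$ of $b$ to this interval satisfies $|1/b'-1/b|\lesssim|\cC|$. Replacing $(b,\cC)$ by $(b',\cC+(1/b'-1/b)A_1)$ leaves $A_1$ unchanged and multiplies $K$ by at most a constant.

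By \eqref{Cbdd}, the matrices $\wh A:=A_0+\cC$ and $\cT=A_1/b-\wh A$ are now bounded in $\Omega(x,2r)$. Also $\wh Av\cdot v=b^{-1}A_1v\cdot v\gtrsim|v|^2$ for all $v\in\R^n$. Let $\varphi$ be a test function in $\Omega(x,2r)$. Antisymmetry gives
\[
\int\cT\nabla u\cdot\nabla\varphi\,dm=-\int w^{-1}\dv(w\cT)\cdot\nabla u\,\varphi\,dm,
\]
first for smooth $u$ and $\varphi$, and then by density. Testing $L_1u=0$ with $\varphi/b$, we obtain
\begin{equation}\label{drift}
\int\wh A\nabla u\cdot\nabla\varphi\,dm=\int\cB\cdot\nabla u\,\varphi\,dm,\qquad \cB:=b^{-2}A_1^T\nabla b+w^{-1}\dv(w\cT).
\end{equation}
By hypothesis, $\delta\cB\in KCM(\omega_0,C)$.

\subsection{Step 3: One measure for all the errors}
Let $\chi(t)=\min(t_+,1)$. For $\eps>0$, set
\[
\Psi(Y)=\chi\Big(3-\frac{2|Y-x|}{r}\Big)\,\chi\Big(\frac{\delta(Y)}{\eps}-1\Big).
\]
This function has compact support in $\Omega(x,2r)$, and it increases to $1$ on $\Omega(x,r)$ as $\eps\to0$. Define
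\[
W=|\cC|\frac{|\nabla G|}{G}+|\cB|,\qquad d\nu=\big(W^2G+|\nabla\Psi|^2G+|\nabla\Psi||\nabla G|\big)\1_{\Omega(x,2r)}\,dm.
\]
We have $\delta|\nabla\Psi|\le2e^2\le6$, where $e^2=(\delta/r)\1_{\{\delta\le2r\}}+\1_{\{\eps\le\delta\le2\eps\}}$. Therefore
\[
d\nu\lesssim\big(|\cC|^2H^2+e^2H^2+|\delta\cB|^2\big)\,d\mu.
\]
Since $m$ is doubling, the part of any cone where $s\le\delta\le2s$ has bounded mass for $dm(Y)/m(B_Y)$. As $(e^*)^2\lesssim(\delta/r)\1_{\{\delta\le3r\}}+\1_{\{\eps/2\le\delta\le3\eps\}}$, all the area integrals of $e^*$ are bounded pointwise by a constant. So $e^*\in KCM(\omega_0,C)$, and Step 1 gives, uniformly in $\eps$,
\begin{equation}\label{nu}
\nu(B(y,s))\lesssim\omega(\Delta(y,s))\qquad\text{for }y\in\Delta(x,4r),\ 0<s\le10r.
\end{equation}

\subsection{Step 4: Convex functions of a solution}
Let $\Phi$ be smooth, with $\Phi''>0$, on an open interval containing the values of $u$. We claim that
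\begin{equation}\label{convex}
I:=\int\Phi''(u)|\nabla u|^2\Psi^2G\,dm\lesssim\int\Big(|\Phi(u)|+\frac{\Phi'(u)^2}{\Phi''(u)}\Big)d\nu,
\end{equation}
with a constant independent of $\Phi$. Taking $\varphi=\Phi'(u)\Psi^2G$ in \eqref{drift}, we find
\begin{multline*}
\int\Phi''(u)\,\wh A\nabla u\cdot\nabla u\,\Psi^2G\,dm=-\int\Psi^2A_0\nabla[\Phi(u)]\cdot\nabla G\,dm\\
+\int\Phi'(u)\Psi\Big(\Psi G\,\cB\cdot\nabla u-\Psi\,\cC\nabla u\cdot\nabla G-2G\,\wh A\nabla u\cdot\nabla\Psi\Big)dm=:I_1+I_2.
\end{multline*}
The left-hand side is at least $cI$. Testing $L_0^*G=0$ with $\Phi(u)\Psi^2$ gives
\[
I_1=2\int\Phi(u)\Psi\,A_0\nabla\Psi\cdot\nabla G\,dm\lesssim\int|\Phi(u)|\,d\nu.
\]
By the Cauchy--Schwarz inequality,
\[
|I_2|\lesssim\int|\Phi'(u)||\nabla u|\,\Psi\,(W+|\nabla\Psi|)\,G\,dm\lesssim I^{1/2}\Big(\int\frac{\Phi'(u)^2}{\Phi''(u)}\,d\nu\Big)^{1/2}.
\]
Since $I$ is finite, \eqref{convex} follows.

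\subsection{Step 5: Two choices of \texorpdfstring{$\Phi$}{Phi}}
Suppose that $0<u\le1$, and take $\Phi(t)=-t^\beta$. Then $|\Phi(u)|\le1$ and $\Phi'(u)^2/\Phi''(u)=\beta u^\beta/(1-\beta)\le2\beta$. By \eqref{convex} and \eqref{nu},
\[
\int|\nabla(u^\beta)|^2\Psi^2G\,dm\le2\beta I\lesssim\beta\,\nu(B(x,2r))\lesssim\beta\,\omega(\Delta(x,r)).
\]
Letting $\eps\to0$ proves \eqref{energybeta}.

For a general solution, take $\Phi(t)=t^2$, so that $\int|\nabla u|^2\Psi^2G\,dm\lesssim\int u^2d\nu$. We finish with the usual proof of Carleson's embedding \cite[Chapter II]{Ste}. Let $t>0$ and $U=\{Y\in\Omega(x,2r):|u(Y)|>t\}$. For $Y\in U$, the ball $\Delta_Y$ lies in $O:=\Delta(x,6r)\cap\{N^{2r}(u)>t\}$. Vitali's lemma gives points $Y_j\in U$ such that the balls $B(\wh Y_j,\delta(Y_j))$ are disjoint, and each $B(\wh Y,\delta(Y))$, $Y\in U$, meets one of them with $\delta(Y)\le2\delta(Y_j)$. The balls $B(\wh Y_j,5\delta(Y_j))$ then cover $U$. By \eqref{nu} and \eqref{doubling},
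\[
\nu(U)\lesssim\sum_j\omega(\Delta_{Y_j})\le\omega(O).
\]
Integrating against $2t\,dt$ and letting $\eps\to0$ proves \eqref{energy2}.\qed

\section{Proof of Theorem \ref{Main} (iii)}\label{S4}

We begin with a pigeonhole observation.

\begin{lemma}[Passing to a smaller ball]\label{lm.descent}
Let $0<r<\diam\Omega$ and $0<s\le c_1r/2$. Each nonempty Borel set $E\subset\Delta(x,r)$ contains a point $y$ such that
\[
\omega_0^{X_{y,s}}(E\cap\Delta(y,s))\gtrsim\omega_0^{X_{x,r}}(E),
\]
with a constant independent of $s/r$.
\end{lemma}

\begin{proof}
Let $\{y_j\}$ be a maximal $s$-separated subset of $E$. The finitely many balls $\Delta_j=\Delta(y_j,s)$ cover $E$ and have bounded overlap, so $\sum_j\omega_0^{X_{x,r}}(\Delta_j)\lesssim1$. Since $\delta(X_{x,r})\ge2s$, \eqref{pole} gives
\[
\omega_0^{X_{x,r}}(E)\lesssim\sum_j\omega_0^{X_{y_j,s}}(E\cap\Delta_j)\,\omega_0^{X_{x,r}}(\Delta_j)\lesssim\max_j\omega_0^{X_{y_j,s}}(E\cap\Delta_j).\qedhere
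\]
\end{proof}

The main point is the following special case of (iii).

\begin{lemma}[Comparison on one ball]\label{lm.one}
Assume that $10^6r<c_1\diam\Omega$ and $\diam\Delta(x,r)\ge r/2$. If $E\subset\Delta(x,r)$ is a Borel set and $\omega_0^{X_{x,r}}(E)\ge\xi>0$, then $\omega_1^{X_{x,r}}(E)\ge c_\xi>0$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{Main} (iii) from Lemma \ref{lm.one}]
By \eqref{pole}, it suffices to obtain the conclusion of Lemma \ref{lm.one} assuming only that $r<\diam\Omega$. Lemma \ref{lm.descent} with $s=10^{-6}c_1r$ gives $y\in E$ such that $F=E\cap\Delta(y,s)$ satisfies $\omega_0^{X_{y,s}}(F)\gtrsim\xi$. By \eqref{harnack}, we only need to show that $\omega_1^{X_{y,s}}(F)\ge c_\xi$.

If $\Delta(y,s)=\{y\}$, then $F=\Delta(y,s)$ and \eqref{nondeg} applies. Otherwise put $s'=\min(s,2\diam\Delta(y,s))$. Then $\Delta(y,s')=\Delta(y,s)$, so \eqref{pole} with the pole $X_{x,r}$ shows that $\omega_i^{X_{y,s'}}(F)\approx\omega_i^{X_{y,s}}(F)$ for $i=0,1$. We conclude by applying Lemma \ref{lm.one} to $F\subset\Delta(y,s')$.
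\end{proof}

It remains to prove Lemma \ref{lm.one}.

\subsection{Step I: A barrier}
We construct an $L_0$-solution that detects $E$ on an interior ball and is nonpositive far from $x$.

Let $0<\eta\le c_1/100$. Lemma \ref{lm.descent} and Harnack's inequality give $y\in E$ such that, with $P=X_{y,\eta r}$,
\[
\omega_0^Y(E)\ge5t\qquad\text{for }Y\in B_P.
\]
Here $t=c\xi$, and $c$ does not depend on $\eta$. Since $\diam\Delta(x,r)\ge r/2$, there is $y'\in\Delta(x,r)$ with $|y-y'|\ge r/5$. Fix a smooth $g$ with $\1_{B(y',r/20)}\le g\le\1_{B(y',r/10)}$. By \eqref{doubling}, there is a constant $C_0$ such that
\begin{equation}\label{far}
\omega_0^Y(\Delta(x,r))\le\omega_0^Y(\Delta(y',2r))\le C_0\int g\,d\omega_0^Y\qquad\text{for }Y\in\Omega\setminus B(x,9r).
\end{equation}
For $Y\in B_P$, on the other hand, \eqref{holder} gives $C_0\int g\,d\omega_0^Y\le C\eta^\theta$. We fix $\eta=\eta(\xi)$ so that $C\eta^\theta\le t$.

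The function $\1_E$ is a limit in $L^1(\omega_0^P+\omega_1^P)$ of functions $f\in C_c^\infty(B(x,r))$ with $0\le f\le1$. By \eqref{harnack}, when $f$ is close enough to $\1_E$ we have $\int f\,d\omega_0^Y\ge4t$ for all $Y\in B_P$. For any such $f$, set
\[
h(Y)=\int(f-C_0g)\,d\omega_0^Y,\qquad u(Y)=\int f\,d\omega_1^Y.
\]
Both functions are continuous on $\overline\Omega$. Since $f$ does not vanish identically on $\partial\Omega$, Harnack's inequality gives $0<u\le1$ in $\Omega$. By \eqref{far} and the choice of $\eta$,
\begin{equation}\label{barrier}
h\ge3t\ \text{ in }B_P,\qquad h\le0\ \text{ in }\Omega\setminus B(x,9r),\qquad h\le u\ \text{ on }\partial\Omega.
\end{equation}
For $0<\beta\le1/2$, define
\[
z=u^\beta,\qquad\psi=(h-z-t)_+.
\]
Since $z\ge u$, \eqref{barrier} shows that $\psi$ has compact support in $\Omega(x,10r)$. Also $0\le\psi\le1$.

\subsection{Step II: The function \texorpdfstring{$\psi$}{psi} has small energy}
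Let $X=X_{x,10^6r/c_1}$, so that $\delta(X)\ge10^6r$. We use Section \ref{S3} with this pole and with $10r$ in place of $r$. By \eqref{energybeta}, \eqref{nu} and \eqref{Cbdd},
\begin{equation}\label{inputs}
\int_{\Omega(x,10r)}|\nabla z|^2G\,dm\lesssim\beta,\qquad\int_{\Omega(x,10r)}W^2G\,dm\lesssim1,\qquad|\cC|\lesssim1\ \text{ in }\Omega(x,10r).
\end{equation}
Take $\varphi=\beta u^{\beta-1}\psi G$ in \eqref{drift}. The term in which the derivative falls on $u^{\beta-1}$ is nonpositive, so
\begin{equation}\label{super}
\int(A_0+\cC)\nabla z\cdot\nabla(\psi G)\,dm\ge\int\cB\cdot\nabla z\,\psi G\,dm.
\end{equation}

Let $J=\int|\nabla\psi|^2G\,dm$. Testing $L_0^*G=0$ with $\psi^2$, and $L_0h=0$ with $\psi G$, gives
\[
\int\psi\,A_0\nabla\psi\cdot\nabla G\,dm=0,\qquad\int A_0\nabla h\cdot\nabla(\psi G)\,dm=0.
\]
Moreover $\nabla\psi=\nabla h-\nabla z$ where $\psi>0$, and $\nabla(\psi G)=0$ almost everywhere else. Using these facts, then \eqref{super}, and then \eqref{inputs}, we obtain
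\begin{align*}
cJ&\le\int A_0\nabla\psi\cdot\nabla(\psi G)\,dm=-\int A_0\nabla z\cdot\nabla(\psi G)\,dm\\
&\le\int\cC\nabla z\cdot\nabla(\psi G)\,dm-\int\cB\cdot\nabla z\,\psi G\,dm\\
&\le\int|\nabla z|\,\big(|\cC||\nabla\psi|+W\psi\big)\,G\,dm\lesssim\beta^{1/2}(J^{1/2}+1).
\end{align*}
Since $J$ is finite, it follows that $J\lesssim\beta^{1/2}$.

\subsection{Step III: From small energy to a lower bound}
The function $\psi$ vanishes on $B_X$. For $Y\in\Omega(x,10r)$ with $\delta(Y)\ge c_\xi r$, \eqref{green} and \eqref{nondeg} give $\delta(Y)^2/m(B_Y)\le C_\xi G(Y)$. So \eqref{poincare}, applied to the points $P$ and $X$, yields
\[
(\psi_{B_P})^2\le C_\xi J\le C_\xi'\,\beta^{1/2}.
\]
Choose $\beta=\beta(\xi)$ so that the right-hand side is less than $t^2$. Then $\psi(Y)<t$ at some point $Y\in B_P$, and \eqref{barrier} gives
\[
u(Y)^\beta>h(Y)-2t\ge t.
\]
By Harnack's inequality, $\int f\,d\omega_1^P=u(P)\gtrsim t^{1/\beta}$. This bound does not depend on $f$, so $\omega_1^P(E)\gtrsim t^{1/\beta}$. Finally, \eqref{harnack} gives $\omega_1^{X_{x,r}}(E)\ge c_\xi$. This proves Lemma \ref{lm.one}, and completes the proof of Theorem \ref{Main}.\qed

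\section{The radius in the \texorpdfstring{$S<N$}{S<N} estimate}\label{S5}

We show that $\Delta(x,5r)$ cannot be replaced by $\Delta(x,2r)$ in \eqref{SN}. Let $\Omega=\{Y\in\mathbb C:1<|Y|<7\}$, let $w=1$, and let $L_0=L_1$ be the Laplacian. Take $x=1$ and $r=3$, and fix a Corkscrew point $X$. Both $\Delta(x,r)$ and $\Delta(x,2r)$ equal the unit circle, on which $\omega_0^X$ is comparable to arc length. Put $u_k(Y)=\operatorname{Re}\,(Y/5)^k$ for $k\ge1$.

If $|y|=1$ and $Y\in\gamma^{2r}(y)$, then $|Y|-1\le2(7-|Y|)$, that is, $|Y|\le5$. So $N^{2r}(u_k)\le1$ on $\Delta(x,2r)$.

Now let $|Y|=5-\tau$ with $0<\tau<1/k$. Then $\delta(Y)=2+\tau\le r$ and $|\nabla u_k(Y)|\gtrsim k$. If $|y|=1$ and the angle between $y$ and $Y$ is at most $\sqrt\tau$, then
\[
|Y-y|^2\le(4-\tau)^2+5\tau\le4\delta(Y)^2,
\]
so $Y\in\gamma^r(y)$. By Fubini's theorem,
\[
\int_{\Delta(x,r)}|\Ar^r(\delta\nabla u_k)|^2\,d\omega_0^X\gtrsim k^2\int_0^{1/k}\sqrt\tau\,d\tau\approx\sqrt k,
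\]
which is unbounded as $k\to\infty$.

\end{document}
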